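# Square-root and logarithmic corrections to the mode-coupling power law in liquids of flexible molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the first two corrections to the power law by which the ideal Mode Coupling Theory describes the slowing down of a molecular liquid such as ortho-terphenyl. The intramolecular potential is arbitrary. With $\sigma$ the distance from the transition, all structural relaxation times and the inverse self-diffusion coefficient are proportional to $|\sigma|^{-\gamma}[1+K|\sigma|^{1/2}-\gamma_1\sigma\ln|\sigma|+O(\sigma)]$. Both terms dominate the linear correction retained in the existing asymptotic theory. Their amplitudes are common to all observables and depend only on the static structure. We give $\gamma_1$ in closed form. The amplitude $K$ is the product of a structural constant, measurable in the $\beta$ region, and a universal function of the exponent parameter $\lambda$. We evaluate this function for $\lambda$ near one and find that it does not vanish.

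## I. INTRODUCTION

The slowing down of a moderately supercooled liquid is commonly analysed with the ideal Mode Coupling Theory (MCT) [1]. The theory predicts that the structural relaxation time and the inverse diffusion coefficient diverge as $(T-T_c)^{-\gamma}$. Here $\gamma=1/2a+1/2b$, and $a$ and $b$ are the exponents of the decay towards and away from the plateau. This law is asymptotic, while data are taken at a finite distance from $T_c$. A test of it therefore requires knowing how the limit is approached.

Ortho-terphenyl (OTP) is a case in point. Mossa, Di Leonardo, Ruocco and Sampoli [2] simulated a flexible three-ring model of this liquid. They found that diffusion and single-particle relaxation follow a common power law, with $\gamma=1.8\pm0.1$ and $2.0\pm0.4$ respectively. Their values of $a$ and $b$ give instead $\gamma\simeq2.6$. The two routes to the exponents also disagree somewhat for a rigid model of OTP [3].

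Two lines of work have gone beyond the leading laws for simple liquids:

*i) Franosch et al.* [4] derived the leading corrections to both scaling laws, later extended to tagged particles [5,6] and to generalized MCT [7]. In the $\beta$ region the corrections have relative order $|\sigma|^{1/2}$, where $\sigma\propto(T_c-T)/T_c$. The $\alpha$ process is written as a master function of $t/t'_\sigma$, with $t'_\sigma\propto|\sigma|^{-\gamma}$, plus a term linear in $\sigma$.

*ii) Chong and coworkers* formulated a site-site MCT for rigid [8,9] and flexible [10] molecules, and carried the same expansion over to dumbbells [9].

In this paper we show that the time scale of the $\alpha$ process has two larger corrections. For every $\alpha$-relaxation time $\tau_A$ of a liquid of rigid or flexible molecules, and for $\tau_A=1/D$,

$$
\tau_A=C_A\,|\sigma|^{-\gamma}\Big[1+\mu\,k(\lambda)\,|\sigma|^{1/2}-\gamma_1\,\sigma\ln|\sigma|+O(\sigma)\Big].\tag{1}
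$$

Among the displayed coefficients only $C_A$ depends on the observable. The constants $\mu$ and $\gamma_1$ are given by Eqs. (10) and (17). The universal function $k$ is defined by Eq. (20), and as $\lambda\to1$,

$$
k(\lambda)=\frac{18\chi}{\pi\sqrt{1-\lambda}}\,\big[1+O(1-\lambda)\big],\qquad 
\chi=\frac{3\zeta_5}{\zeta_2}-\frac{14}{5}\zeta_3+\frac{4\zeta_3^3}{\zeta_2^3}\simeq0.0863,\tag{2}
$$

where $\zeta_n=\zeta(n)$ is the Riemann zeta function. To our knowledge neither correction has been noticed before. The first one implies that the $\alpha$-scaling law, written with $t'_\sigma$, has an error of order $|\sigma|^{1/2}$ and not of order $\sigma$.

The method is that of Refs. [1,4]: order-by-order solution in overlapping time windows, followed by matching. The orders of the remainders are found by power counting and are not mathematically proved bounds. We report no simulation or numerical solution.

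Section II sets up the equations, and Sec. III reduces them to five constants. Section IV collects the known results that we use. Section V contains the derivation of Eqs. (1) and (2), two checks and the consequences for data analysis. We conclude in Sec. VI.

## II. THE MOLECULAR MODEL

### A. Site-site equations

Each molecule has $n$ sites, held together by any potential or constraints. In the model of Ref. [2] the sites are the 18 vertices of the rings. The ring centers may be added as non-interacting sites.

Let $F_q(t)$ be the $n\times n$ matrix of site density correlators, and $S_q=F_q(0)$. The site-site MCT [8–10] reads

$$
\ddot F_q+\Omega_q^2F_q+\Omega_q^2S_q\int_0^t M_q(t-t')\,\dot F_q(t')\,dt'=0,\qquad \Omega_q^2=q^2J_qS_q^{-1}.\tag{3}
$$

The kernel $M_q(t)$ is quadratic in the $F_k(t)$, with coefficients fixed by the static structure. Masses and moments of inertia enter only through the current matrix $J_q$. With $\mathcal T u(s)=s\int_0^\infty e^{-st}u(t)\,dt$, Eq. (3) becomes

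$$
(S_q-\mathcal TF_q)^{-1}-S_q^{-1}=\mathcal TM_q+s^2(q^2J_q)^{-1}.
$$

The self correlators obey the same equation, with the intramolecular structure factor in place of $S_q$ and a kernel bilinear in self and collective correlators. Their $q\to0$ limit gives $1/D$ as the time integral of such a bilinear kernel.

As usual we take the wave numbers on a finite grid, and we collect all correlators in a vector $\phi$. The equations then have the form

$$
U(\mathcal T\phi)=\mathcal T[M(\phi)]+O(s),\tag{4}
$$

where $U$ and $M$ are analytic and depend smoothly on $T$. The $O(s)$ term contains the inertia and any regular damping. Only the form (4) is used below, so simple liquids, mixtures and colloids are covered as well.

### B. Expansion around the plateau

Let $f$ be the plateau at $T_c$ and $\psi=\phi-f$. Let $U_j$ and $M_j$ be the symmetric Taylor coefficients of $U$ and $M$ at $f$. Besides the ordinary product of functions we need

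$$
(u\circ v)(t)=\frac{d}{dt}\int_0^tu(t-t')v(t')\,dt',\qquad \mathcal T[u\circ v]=\mathcal Tu\,\mathcal Tv .
$$

This product is commutative and associative, with unit 1. On powers it gives

$$
t^{-\alpha}\circ t^{-\beta}=\Lambda(\alpha,\beta)\,t^{-\alpha-\beta},\qquad
\Lambda(\alpha,\beta)=\frac{\Gamma(1-\alpha)\Gamma(1-\beta)}{\Gamma(1-\alpha-\beta)}.\tag{5}
$$

Outside the transient, Eq. (4) becomes

$$
L\psi=M_0-U_0+\sum_{j\ge2}\big[M_j(\psi,\dots,\psi)-U_j^\circ(\psi,\dots,\psi)\big],\tag{6}
$$

where $L=U_1-M_1$, and $U_j^\circ$ multiplies the components with $\circ$.

We assume the generic transition. At $T_c$ the matrix $L$ has a simple zero eigenvalue, with right and left eigenvectors $e$ and $\hat e$. We normalize them by $\hat e\,U_2(e,e)=1$ and define

$$
\lambda=\hat e\,M_2(e,e)\big|_{T_c},\qquad \sigma=\hat e\,(M_0-U_0).\tag{7}
$$

We assume $\lambda<1$ and $d\sigma/dT\ne0$ at $T_c$. In the liquid $\sigma<0$.

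Write $\psi=eX(t)+\psi_\perp$, and give weight 1 to $X$ and weight 2 to $\sigma$. The part of Eq. (6) in the range of $L$ determines $\psi_\perp$ by iteration, as a series in $X$ and $\sigma$ built with the two products. The projection on $\hat e$ then gives

$$
X\circ X-\lambda X^2-\sigma=R_3+R_4+\dots,\tag{8}
$$

where $R_j$ is a combination of monomials of weight $j$.

## III. COUPLING CONSTANTS

Most terms of Eq. (8) can be removed by a change of variable, as in the Poincaré normal form of a differential equation [11].

By Eq. (8) itself, a factor $X\circ X$ inside a monomial can be replaced by $\lambda X^2+\sigma$, at the cost of terms of higher weight. The remaining monomials are:

- weight 3: $X^3$, $X\circ X^2$, $\sigma X$;
- weight 4: $X^4$, $X\circ X^3$, $X(X\circ X^2)$, $X^2\circ X^2$, $\sigma X^2$, $\sigma^2$.

A substitution $X\to X+cY$ changes the left side of Eq. (8) by $2c(X\circ Y-\lambda XY)$, plus terms of higher weight. We use four substitutions in turn:

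| $Y$ | $X\circ Y-\lambda XY$ | monomial removed |
|---|---|---|
| $X^2$ | $X\circ X^2-\lambda X^3$ | $X\circ X^2$ |
| $\sigma$ | $(1-\lambda)\sigma X$ | $\sigma X$ |
| $X^3$ | $X\circ X^3-\lambda X^4$ | $X\circ X^3$ |
| $X\circ X^2$ | $\lambda X^2\circ X^2+\sigma X^2-\lambda X(X\circ X^2)$ | $X(X\circ X^2)$ |

The term $\sigma^2$ is absorbed in $\sigma$, which affects Eq. (1) only at order $\sigma$. Through weight 4 we obtain

$$
X\circ X-\lambda X^2-\sigma=\mu X^3+\mu_4X^4+\nu\,X^2\circ X^2+\lambda_1\sigma X^2 .\tag{9}
$$

Near the plateau, the whole molecule thus enters this equation through the five static constants $\lambda,\mu,\mu_4,\nu,\lambda_1$. Each follows from a finite number of linear-algebra steps.

We write out $\mu$. At weight 2, $\psi$ contains $e_2X^2$, where $Le_2=M_2(e,e)-\lambda U_2(e,e)$. Apart from $\sigma X$, therefore,

$$
R_3=\hat e\,[2M_2(e,e_2)+M_3(e,e,e)]X^3-2\hat e\,U_2(e,e_2)\,X\circ X^2-\hat e\,U_3(e,e,e)\,X\circ X\circ X .
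$$

The rules above turn $X\circ X^2$ into $\lambda X^3$ and $X\circ X\circ X$ into $\lambda^2X^3$. Hence

$$
\mu=\hat e\,\big[2M_2(e,e_2)+M_3(e,e,e)-2\lambda U_2(e,e_2)-\lambda^2U_3(e,e,e)\big].\tag{10}
$$

This is unchanged if a multiple of $e$ is added to $e_2$. For Eq. (3), $M_3=0$.

In the new variable any correlator has the form

$$
\phi_A=f_A+H_A\,[X+\kappa_AX^2+\bar\kappa_A\sigma+\dots].\tag{11}
$$

## IV. KNOWN RESULTS OF THE MODE-COUPLING THEORY

The exponents solve $\Lambda(a,a)=\Lambda(-b,-b)=\lambda$. We take $a<1/3$, that is $\lambda>0.685$, which implies $b<1$. This includes hard spheres ($\lambda=0.735$ [4]) and OTP ($b\simeq0.52$ [2], hence $\lambda\simeq0.77$).

Put $\delta=|\sigma|^{1/2}$. To leading order $X=\delta\,g(\hat t)$, where $\hat t=t/t_\sigma$, $t_\sigma\simeq t_0\delta^{-1/a}$, and $t_0$ is a microscopic time. The master function $g$ is the decreasing solution of [1,12]

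$$
g\circ g-\lambda g^2=-1,\qquad
g=\begin{cases}\hat t^{-a}+O(\hat t^{\,a}), & \hat t\to0,\\[2pt] -B\hat t^{\,b}+O(\hat t^{-b}), & \hat t\to\infty,\end{cases}\tag{12}
$$

with $B=B(\lambda)>0$.

In the $\alpha$ region, $\phi=\tilde\phi(t/t'_\sigma)$ to leading order, with $t'_\sigma=t_0B^{-1/b}|\sigma|^{-\gamma}$. The function $\tilde\phi$ solves Eq. (4) at $T_c$ without the $O(s)$ term, and starts as $X=-(t/t'_\sigma)^b$.

The coefficients $c_2$, $d_{-1}$ and $d_0$ below, and Eq. (19), are equivalent to results of Ref. [4]. The new ingredients are the resonance at weight 4 and the long-time coefficient $k$.

## V. RESULTS

### A. TEMPERATURE DEPENDENCE OF THE EXPONENTS

On either side of the plateau, where $\delta\ll|X|\ll1$, we solve Eq. (9) by

$$
X=u+c_2u^2+c_3u^3+\sigma\,(d_{-1}u^{-1}+d_0)+\dots,\qquad u\propto t^{-(r+\sigma r_1)} .\tag{13}
$$

Here $r=a$ above the plateau and $r=-b$ below it. The amplitude of $u$ is the free constant of the solution, and it absorbs any term $\sigma u$.

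Write $\Lambda_{ij}=\Lambda(ir,jr)$ and $\Delta_j(r)=\Lambda_{1j}-\lambda$, and note that $\Lambda_{i0}=1$. By Eq. (5), the orders $u^3$, $u^4$, $\sigma$ and $\sigma u$ of Eq. (9) give respectively

$$
\begin{aligned}
c_2&=\frac{\mu}{2\Delta_2}, &
c_3&=\frac{3\mu c_2+\mu_4+\nu\Lambda_{22}-(\Lambda_{22}-\lambda)c_2^2}{2\Delta_3},\\
d_{-1}&=\frac1{2\Delta_{-1}}, &
d_0&=\frac{3\mu-2c_2(\Lambda_{2,-1}-\lambda)}{2(1-\lambda)}\,d_{-1}.
\end{aligned}\tag{14}
$$

The denominators do not vanish (see Sec. V C).

At order $\sigma u^2$ no coefficient is available, because $\Delta_1=0$. The equation can be satisfied only by shifting the exponent. We have $u\circ u=[\lambda+\sigma r_1\lambda'(r)]u^2$, where

$$
\lambda'(r)=\frac{d\Lambda(r,r)}{dr}=2\lambda\,[\Psi(1-2r)-\Psi(1-r)]
$$

and $\Psi$ is the digamma function. Collecting the terms in $\sigma u^2$ gives $r_1=\ell(r)/\lambda'(r)$, with

$$
\begin{aligned}
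\ell(r)={}&\lambda_1+4(\mu_4+\nu)d_{-1}+3\mu(d_0+2c_2d_{-1})\\
&-2(1-\lambda)c_2d_0-2c_3d_{-1}(\Lambda_{3,-1}-\lambda).
\end{aligned}\tag{15}
$$

The two power laws therefore have the exponents

$$
a_\sigma=a+\sigma\frac{\ell(a)}{\lambda'(a)},\qquad b_\sigma=b-\sigma\frac{\ell(-b)}{\lambda'(-b)} .\tag{16}
$$

It follows that $1/2a_\sigma+1/2b_\sigma=\gamma+\gamma_1\sigma+O(\sigma^2)$, where

$$
\gamma_1=\frac{\ell(-b)}{2b^2\lambda'(-b)}-\frac{\ell(a)}{2a^2\lambda'(a)} .\tag{17}
$$

This contains $\lambda_1\,d\gamma/d\lambda$ as an additive term, so it is generically nonzero. Logarithms produced by such resonances are familiar from critical phenomena [13].

### B. THE STRUCTURAL RELAXATION TIME

*Approach to the plateau.* At fixed $t$ the solution of Eq. (3) is smooth in $T$, so it contains only integer powers of $\sigma$. It therefore joins Eq. (13) with $u=(t/t_0)^{-a_\sigma}$ and $t_0=t_0(T_c)[1+O(\sigma)]$. We define

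$$
t_\sigma=t_0\,\delta^{-1/a_\sigma},\qquad\text{so that}\qquad u=\delta\,\hat t^{-a_\sigma}.\tag{18}
$$

*Crossing the plateau.* Put $X=\delta g(\hat t)+\delta^2\mu\,h(\hat t)+\delta^3g_3(\hat t)+\dots$ in Eq. (9). Order $\delta^2$ gives Eq. (12), and order $\delta^3$ gives

$$
2\,(g\circ h-\lambda gh)=g^3,\qquad h=\frac{\hat t^{-2a}}{2\Delta_2(a)}+O(1)\quad(\hat t\to0).\tag{19}
$$

The initial condition follows from Eqs. (13) and (18). Because Eq. (12) is invariant under rescaling of time, $\hat t\,dg/d\hat t$ solves the homogeneous form of Eq. (19). It starts as $\hat t^{-a}$, a term which the initial condition excludes. So $h$ is fixed, and it depends on $\lambda$ alone.

At long times the source $g^3$ generates the powers $\hat t^{2b},\hat t^{0},\hat t^{-2b},\dots$. The homogeneous solution behaves as $\hat t^{\,b}$. It can no longer be excluded, since the only free constant was used at short times. Thus

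$$
h=\frac{B^2\,\hat t^{2b}}{2\Delta_2(-b)}+k(\lambda)\,bB\,\hat t^{\,b}+O(1)\qquad(\hat t\to\infty),\tag{20}
$$

which defines $k(\lambda)$. The long-time series cannot determine $k$. It is a connection coefficient between the two ends of the $\beta$ region.

*Leaving the plateau.* For $1\ll\hat t\ll\delta^{-1/b}$ the solution again has the form (13), now with $r=-b$. Its amplitude is read from the terms in $\hat t^{\,b}$. The functions $g$ and $h$ give the first two orders. The function $g_3$ gives the term $\hat t^{\,b}\ln\hat t$ required by Eq. (16), and a change of amplitude of relative order $\sigma$. Hence

$$
u=-\delta B\,\hat t^{\,b_\sigma}\,[1-b\mu k\,\delta+O(\sigma)].
$$

We define $\tau$ by $u=-(t/\tau)^{b_\sigma}$. With Eq. (18),

$$
\tau=t_0B^{-1/b}\,\delta^{-1/a_\sigma-1/b_\sigma}\,[1+\mu k\,\delta+O(\sigma)]
=t'_\sigma\,\big[1+\mu k\,|\sigma|^{1/2}-\gamma_1\sigma\ln|\sigma|+O(\sigma)\big].\tag{21}
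$$

*The $\alpha$ region.* Without its $O(s)$ term, Eq. (4) is smooth in $\sigma$ and has no time scale. In the variable $\tilde t=t/\tau$, the initial condition (13) contains only integer powers of $\sigma$. Therefore

$$
\phi(t)=\tilde\phi(t/\tau)+\sigma\,\tilde\phi_1(t/\tau)+o(\sigma),\tag{22}
$$

with $\tilde\phi_1=O(\tilde t^{-b})$ at short times. The two non-analytic corrections appear only through $\tau$.

### C. SIZE OF THE NEGLECTED TERMS

Three kinds of terms were left out above.

*i) The transient.* Seen from $t\gg t_0$, the $O(s)$ term and the early parts of the convolution integrals act as a source of order $t_0\dot X$. Relative to $X^2$ this is $(t_0/t)^{1-a}$. At $t_\sigma$ it equals $|\sigma|^{(1-a)/2a}$, which is $o(\sigma)$ because $a<1/3$.

*ii) The $\beta$ region.* Seen from the $\alpha$ region, it acts as a pulse of area $\delta\,t_\sigma$. Its relative effect is $\delta\,t_\sigma/\tau\sim\delta^{1+1/b}$, which is $o(\sigma)$ because $b<1$.

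*iii) Other free solutions.* A perturbation $t^{-\theta}$ of $t^{-r}$ solves the linearized equation if $\Lambda(r,\theta)=\lambda$. For $0<\xi<1$ the beta integral gives

$$
\frac{\Gamma(z)}{\Gamma(z+\xi)}=\sum_{j\ge0}\frac{\rho_j}{z+j},\qquad \rho_j>0 .
$$

Such a sum is real only for real $z$, and is monotonic between its poles.

- With $\xi=a$ and $z=1-a-\theta$, the sum equals $\Gamma(1-a)/\Lambda(a,\theta)$. It is monotonic for $\theta<1-a$ and negative for $1-a<\theta<1$.
- With $\xi=b$ and $z=1-\theta$, it equals $\Lambda(-b,\theta)/\Gamma(1+b)$, and is monotonic for $\theta<1$.

In both cases all roots are real, and $\theta=r$ is the only one below 1. The other solutions thus decay faster than the terms in i) and ii). Moreover $2r$, $3r$ and $-r$ are all below 1, so $\Delta_2$, $\Delta_3$ and $\Delta_{-1}$ are nonzero.

### D. THE AMPLITUDE OF THE SQUARE ROOT

It remains to show that $k$ is not identically zero. We use an expansion in derivatives with respect to $y=\ln\hat t$, introduced by Götze and Sjögren [14] and developed in Ref. [15] for higher-order singularities.

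Put $x=g+\eta h$, with $\eta=\mu\delta$. To first order in $\eta$, Eqs. (12) and (19) read

$$
x^2-x\circ x=P(x),\qquad P(x)=1+(1-\lambda)x^2-\eta x^3 .\tag{23}
$$

Let $R=-dx/dy$, and regard $y$ and $R$ as functions of $x$. At fixed $x$ we have $\partial y/\partial\eta=h/R$. By Eqs. (12), (19) and (20),

$$
\frac{\partial y}{\partial\eta}=\begin{cases}\dfrac{x}{2a\Delta_2(a)}+O(1/x), & x\to+\infty,\\[8pt]
-\dfrac{x}{2b\Delta_2(-b)}+k+O(1/x), & x\to-\infty .\end{cases}
$$

Therefore

$$
k=\text{f.p.}\int\frac{\partial}{\partial\eta}\frac1R\,\Big|_{\eta=0}\,dx,\tag{24}
$$

where f.p. denotes the constant term, as $x_0\to\infty$, of the integral from $-x_0$ to $x_0$.

*Form of the expansion.* The function $1-\Lambda(\alpha,\beta)=\alpha\beta\,[\zeta_2+\zeta_3(\alpha+\beta)+\dots]$ is a power series divisible by $\alpha\beta$. In Eq. (5) each exponent acts as $-d/dy$. So the left side of Eq. (23) is a series bilinear in $R$ and its $y$ derivatives, beginning with $\zeta_2R^2$.

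We substitute $d/dy=-R\,d/dx$ and solve for $R$ by iteration. With $W=(P/\zeta_2)^{1/2}$, the result has the form

$$
\frac1R=\frac1W\,(1+Q_1+Q_2+Q_3+\dots).\tag{25}
$$

Each $Q_j$ is a polynomial of degree $j$ in $W$ and its $x$ derivatives, with $j$ derivatives in every term. Its numerical coefficients do not depend on $P$.

Let $\omega=[(1-\lambda)/\zeta_2]^{1/2}$ and $z=(1-\lambda)^{1/2}x$. Each $x$ derivative supplies a factor $\omega$, so $Q_j$ is of order $\omega^j$, uniformly in $z$.

*Orders that do not contribute.* For even $j$, $Q_j/W$ is invariant under $(x,\eta)\to(-x,-\eta)$. Its $\eta$ derivative is then odd in $x$ and integrates to zero.

For $j=1$, the only term is $W'/W=(\ln W)'$. For $j=3$, the terms of $Q_3/W$ are

$$
\frac{W'^3}{W},\qquad W'W''=\tfrac12(W'^2)',\qquad WW'''=\big(WW''-\tfrac12W'^2\big)' .
$$

The $\eta$ derivatives of $\ln W$, $W'^2$ and $WW''$ are odd rational functions of $x$. Their expansions at infinity have no constant term, so the total derivatives drop out of Eq. (24). The first contribution to $k$ comes from the single term $\chi W'^3/W$, where $\chi$ is a number to be found.

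*The coefficient $\chi$.* Since it does not depend on $P$, we may take $P=(1-\lambda)x^2$. Then $W=\omega x$, and the exact solution is $x=t^{-a}$, with $R=ax$. By Eq. (25), $\chi$ is the coefficient of $\omega^3$ in $\omega/a$.

From $-\ln\Lambda(a,a)=\sum_{j\ge2}(2^j-2)\zeta_ja^j/j$ and $\zeta_4=2\zeta_2^2/5$, we find

$$
\omega^2=a^2(1+p_1a+p_2a^2+p_3a^3+\dots),\qquad
p_1=\frac{2\zeta_3}{\zeta_2},\quad p_2=\frac{9\zeta_2}{10},\quad p_3=\frac{6\zeta_5}{\zeta_2}-2\zeta_3 .
$$

Lagrange inversion gives $\chi=\frac12(p_3-2p_1p_2+p_1^3)$, which is the value in Eq. (2).

The other branch, $\omega\to-\omega$, gives $1/a-1/b=p_1+2\chi\omega^2+\dots$. The square-root term thus has the same origin as the weak dependence of $1/a-1/b$ on $\lambda$.

*The integral.* We have $W'^3/W=P'^3/(8\zeta_2P^2)$. Write $P=1+z^2+mz^3$, with $m=-\eta(1-\lambda)^{-3/2}$. Then

$$
\text{f.p.}\int\frac{\partial}{\partial m}\frac{(dP/dz)^3}{P^2}\,dz
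=\text{f.p.}\int\left[\frac{36z^4}{(1+z^2)^2}-\frac{16z^6}{(1+z^2)^3}\right]dz
=-36\,\frac{3\pi}2+16\,\frac{15\pi}8=-24\pi .
$$

Returning to $x$ and $\eta$ multiplies this by $-(1-\lambda)^{-1/2}$. Hence

$$
k\simeq\frac{3\pi\chi}{\zeta_2\sqrt{1-\lambda}}\simeq\frac{0.495}{\sqrt{1-\lambda}} .
$$

The next contribution has $j=5$ and is smaller by a factor of order $1-\lambda$. This is Eq. (2).

Equations (12) and (19) depend analytically on $\lambda$, so we expect $k$ to vanish at most at isolated values. At $\lambda\simeq0.75$, Eq. (2) gives only an order of magnitude, $k\sim1$. A precise value there requires integrating the linear equation (19).

### E. TWO CHECKS

*i) The one-correlator model* [16], with $U=\phi/(1-\phi)$ and $M=v\phi^2$. It has $b=1$, but it can be used to test Eq. (15), which is purely algebraic. With $\psi=\phi-\frac12$ and $\sigma=\frac18-\frac1{2v}$, it reads

$$
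\psi\circ\psi-\tfrac12\psi^2-\sigma=2\sigma\psi-\psi\circ\psi^2 .
$$

The substitution $\psi=X-\frac12X^2+\frac12X^3+2\sigma$ gives Eq. (9), with

$$
\mu=-\tfrac12,\qquad \mu_4=\tfrac58,\qquad \nu=\tfrac14,\qquad \lambda_1=-4 .
$$

For $r\to-1$, Eq. (14) gives $c_2=\frac32$, $c_3=\frac53$ and $d_0=-3$. In the same limit $d_{-1}\to0$, $d_{-1}\Lambda_{2,-1}\to1$ and $d_{-1}\Lambda_{3,-1}\to\frac32$. Equation (15) then predicts

$$
\ell(-1)=-4+\tfrac92+\tfrac92-5=0 .
$$

This can be verified directly. The master function is $\tilde\phi=e^{-\tilde t}/2$. Let $Z(s)$ be $(s+1)^2$ times the Laplace transform of $\tilde\phi_1$. Linearizing Eq. (4) gives $Z(s)-Z(s+1)=2(s+2)$, so $Z=-s^2-3s+\text{const}$.

For $\tilde t>0$ this means $\tilde\phi_1=(-1+\text{const}\cdot\tilde t)\,e^{-\tilde t}$. There is no term $\tilde t\ln\tilde t$, in agreement with $\ell(-1)=0$. The initial value $-1$ equals $d_0+2$, as it should.

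*ii) The limit $\lambda\to1$*, with $\mu_4=\nu=\lambda_1=0$. Here $\Lambda_{ij}\simeq1-ij(1-\lambda)$, and Eqs. (14) and (15) give $\ell\simeq15\mu^2/[8(1-\lambda)^2]$.

The same quantity follows from the leading term of Eq. (25). To order $m^2$, the coefficient of $1/z$ in $(1+z^2+mz^3)^{-1/2}$ at large $z$ is $1-15m^2/16$. This multiplies $1/a$, which amounts to multiplying $1-\lambda$ by $1+15m^2/8$. Since $m^2=-\mu^2\sigma/(1-\lambda)^3$, the two calculations agree.

### F. SELF DIFFUSION AND SINGLE PARTICLE DYNAMICS

By Eq. (22), any time read from the $\alpha$ process equals a constant times $\tau\,[1+O(\sigma)]$. Examples are a level-crossing time or a Kohlrausch time, at any wave number and for any site.

The same holds for time integrals of correlators and of their products. Indeed $\tilde t^{-b}$ is integrable at the origin, and the $\beta$ region adds only $O(\delta\,t_\sigma)$. In particular it holds for $1/D$. With Eq. (21), this establishes Eq. (1).

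The result has four consequences.

*i) Scale coupling is more accurate than the power law.* The product $D\tau_A$ is constant up to $O(\sigma)$. Time-temperature superposition has the same accuracy if a measured time is used for the scaling. If $t'_\sigma$ is used, then with $K=\mu k$,

$$
\phi(t)=\tilde\phi(\tilde t)-K|\sigma|^{1/2}\,\tilde t\,\frac{d\tilde\phi}{d\tilde t}+O(\sigma\ln|\sigma|),\qquad \tilde t=t/t'_\sigma .
$$

*ii) All apparent exponents drift together:*

$$
-\frac{d\ln\tau_A}{d\ln|\sigma|}=\gamma-\frac K2|\sigma|^{1/2}+\gamma_1\sigma\ln|\sigma|+O(\sigma).\tag{26}
$$

Fits to $D$ and to relaxation times can therefore agree with each other better than with $1/2a+1/2b$.

*iii) The amplitudes do not depend on the inertia.* Neither $K$ nor $\gamma_1$ contains $J_q$. The simplified masses and moments of inertia used in Ref. [2] change $t_0$, but not these corrections.

*iv) The square-root term can be predicted from the $\beta$ region.* By Eqs. (11) and (13), the expansion on each side of the plateau is

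$$
\phi_A-f_A=H_Au+\frac{\kappa_A+c_2(r)}{H_A}\,(H_Au)^2+\dots
$$

Let $\Theta_A$ be the coefficient of $(H_Au)^2$ below the plateau minus that above it. The unknown $\kappa_A$ cancels, and Eq. (14) gives

$$
K|\sigma|^{1/2}=\frac{2k(\lambda)\,\Theta_A\,H_A\delta}{1/\Delta_2(-b)-1/\Delta_2(a)} .\tag{27}
$$

Here $H_A\delta$ is the usual amplitude of the $\beta$-scaling law, so no adjustable parameter is left.

For hard spheres, Ref. [4] gives $c_2(-b)-c_2(a)\simeq0.57$, denoted there $\kappa(-b)-\kappa(a)$. It also gives $\sigma\simeq1.54\,\epsilon$, where $\epsilon$ is the reduced packing fraction. With $\Delta_2(a)\simeq-0.53$ and $\Delta_2(-b)\simeq-0.135$, we obtain $\mu\simeq-0.21$. Equation (2) then suggests a correction of about $-0.25\,|\epsilon|^{1/2}$, which is a few percent at $|\epsilon|=10^{-2}$.

The OTP exponents of Ref. [2] show the pattern described in ii), but we do not claim to explain the size of their mismatch. Those data extend to $(T-T_c)/T_c\simeq0.6$, and the constants in Eq. (9) have not been computed for that model. A value of $K$ like that of hard spheres would raise the apparent exponent slightly, whereas the fitted exponents are too low.

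## VI. CONCLUSIONS

We have replaced the power law used to analyse the flexible OTP model by the sharper law (1). It applies to rigid and flexible molecules at a generic MCT transition with $\lambda>0.685$. The first correction is a square root and the second is $\sigma\ln|\sigma|$. Both exceed the linear correction of the existing theory.

The two terms have different origins. The logarithm comes from a resonance that makes $a$ and $b$ depend on temperature. The square root is accumulated while the correlators cross the plateau, and it cannot be obtained from the series on either side. Both only rescale time, so they are shared by diffusion, by ring and center-of-mass motion, and by every other observable of the $\alpha$ process.

Three things are not done here. The expansion has no rigorous error bounds. The function $k$ is evaluated only near $\lambda=1$. The constants for OTP require its static structure as input, or a measurement through Eq. (27).
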